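\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper, hmargin=3cm, vmargin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Ut}{\widetilde{\mathbb{U}}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\cupp}{\smile}
\newcommand{\sq}[1]{\sqrt[p]{#1}}

\title[Wreath products, Massey products and Kummer theory]{Wreath products, four-fold Massey products and Kummer theory}
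\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillot and Min\'a\v{c} which expresses the vanishing of a four-fold Massey product ``in the sense of~$\Ut_5(\f_p)$'' by means of norms and cup-products. The proof is the same for all primes, and it shows that the genericity assumption in the original statement can be dropped.

The starting point is that~$\Ut_5(\f_p)$ is a subgroup of the wreath product of the Heisenberg group~$\U_3(\f_p)$ by~$\f_p^2$. The homomorphism required by the theorem can then be written down explicitly. The only result quoted in the proof is the Kummer isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let~$p$ be a prime, and let~$F$ be a field containing a primitive $p$-th root of unity, with absolute Galois group~$G_F$. Each~$a \in F^\times$ defines a character $\chi_a \colon G_F \to \f_p$. By the work of Dwyer~\cite{dwyer}, the {\em Massey product} $\langle a_1, \ldots, a_n \rangle$ vanishes exactly when $\chi_{a_1}, \ldots, \chi_{a_n}$ are the entries just above the diagonal of a homomorphism from~$G_F$ to the group~$\U_{n+1}$ of unipotent upper triangular matrices over~$\f_p$. Min\'a\v{c} and T\^an~\cite{MT} conjectured that, for~$n \ge 3$, this happens as soon as the product is defined. Their conjecture is true for number fields~\cite{HW}, and for all fields when~$n=4$ and~$p=2$~\cite{MS-four}. A recent preprint~\cite{MTT} gives counterexamples for~$n=4$ and every odd~$p$.

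The proof for~$n=4$ and~$p=2$ rests on a criterion of Guillot, Min\'a\v{c} and Topaz \cite[Theorem~A]{GMT}, which replaces the Massey product by norms and cup-products. In order to extend this criterion to all primes, Guillot and Min\'a\v{c}~\cite{GM} introduced a finite $p$-group~$\Ut_5$, with four characters $s_1, \ldots, s_4$, which maps onto~$\U_5$ and coincides with it for~$p=2$. We recall its definition in~\S\ref{sec-group}. Our purpose is to give a simple proof of their main result \cite[Theorems~1.1 and~7.5]{GM}, in the following form (Theorem~\ref{thm-main} below).

\begin{thm} \label{thm-intro}
Let $a, b, c, d \in F^\times$ be arbitrary. Put $K = F[\sq a]$, $K' = F[\sq d]$ and $E = KK'$. Then the two conditions below are equivalent.
\begin{enumerate}
\item Some continuous homomorphism $\phi \colon G_F \to \Ut_5$ satisfies
\[ (s_1, s_2, s_3, s_4) \circ \phi = (\chi_a, \chi_b, \chi_c, \chi_d) \, . \]
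\item There are $B \in K^\times$ and $C \in K'^\times$ with $\N_{K/F}(B) \in b F^{\times p}$ and $\N_{K'/F}(C) \in c F^{\times p}$, such that
\[ (\sigma(B), \tau(C))_E = 0 \quad \textnormal{for all } \sigma \in \Gal(K/F), \ \tau \in \Gal(K'/F) \, . \]
\end{enumerate}
\end{thm}

In~\cite{GM}, condition~(1) is called {\em vanishing in the sense of~$\Ut_5$}. For odd~$p$, the implication (2)~$\Rightarrow$~(1) is proved there under a genericity assumption: $a$ must be a $p$-th power, or else $a$ and~$b$ must be independent modulo $p$-th powers, and the same is asked of~$d$ and~$c$. We need no such assumption.

\[ \star \star \star \]

The original proof views~$\Ut_5$ as an extension, with abelian kernel, of a product of two copies of~$\f_p \wr \f_p$. The obstruction to lifting a homomorphism lies in a twisted cohomology group $\h^2(G_F, \f_p[\f_p^2])$, and is detected on~$G_E$ by Shapiro's Lemma. Maps to~$\f_p \wr \f_p$ are then matched with elements~$B$ in \cite[Propositions~7.1, 7.3 and~7.4]{GM}. In one direction, this takes a computation with the corestriction. In the other, one determines the Galois group of the field generated by the roots~$\sq{\sigma(B)}$, using equivariant Kummer theory and a freeness criterion for modules over $p$-groups. Genericity enters at this step, and the degenerate cases for~$p=2$ are taken from~\cite{GMT}.

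For~$p=2$, Merkurjev and Scavia have given a shorter proof in the language of Galois algebras \cite[Proposition~3.11 and Corollary~3.12]{MS-deg}; see also \cite[\S7]{MS-h90} for products with equal first and last entries. They describe the Galois $\U_3$-algebras, recognize the kernel of $\U_5 \to \U_3 \times \U_3$ as an induced module, and identify the obstruction class with a symbol. For odd~$p$ we know of no proof other than the original one.

Here we use a different normal subgroup of~$\Ut_5$. It is not abelian, but the resulting extension is {\em split}, and it exhibits~$\Ut_5$ as a subgroup of~$\U_3 \wr \f_p^2$. A homomorphism to~$\Ut_5$ is then a family of $3 \times 3$ matrices satisfying a cocycle relation, and the Theorem comes down to two formulas. Formula~\eqref{eq-roots} reads the entries just above the diagonal from the action of~$G_F$ on the roots~$\sq{\sigma(B)}$ and~$\sq{\tau(C)}$. Formula~\eqref{eq-induce} supplies the corner entries. No obstruction class with twisted coefficients, no corestriction and no module theory are involved. Moreover, we never ask what the image of the homomorphism is, so dependences between~$a$ and~$b$, or between~$c$ and~$d$, require no attention.

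The tools themselves are classical. Formula~\eqref{eq-induce} is a variant of the one behind induced representations and the Krasner--Kaloujnine embedding~\cite{KK}, and Lemma~\ref{lem-lift} is an elementary form of the non-abelian Shapiro Lemma, for which see~\cite{stix}. Working over finite Galois sets rather than with subgroups follows \cite[\S3]{DCF}, and is parallel to the use of \'etale algebras in~\cite{GMT} and~\cite{MS-deg}. Proposition~\ref{prop-kummer} is an explicit substitute for the compatibility of norm and corestriction. The insight that the whole problem is decided over~$E$ is due to~\cite{GMT} and~\cite{GM}.

\[ \star \star \star \]

Notation is fixed in Section~\ref{sec-prelim}. Sections~\ref{sec-group} and~\ref{sec-cocycles} contain the group theory, and Section~\ref{sec-galois} brings in fields and completes the proof. The last section, which the proof does not use, returns to ordinary Massey products.

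\section{Notation \& Conventions} \label{sec-prelim}

All maps defined on profinite groups are required to be continuous. A {\em character} is a homomorphism to the additive group~$\f_p$.

\subsection{The Heisenberg group}

The {\em near-diagonal} of a matrix in~$\U_n$ is the list of its entries in the positions~$(i, i+1)$. For~$n=3$, it defines a surjective homomorphism $\pi \colon \U_3 \to \f_p^2$. Given characters~$\chi, \chi'$ of a profinite group~$\Lambda$ and a map $z \colon \Lambda \to \f_p$, the map
\[ g \longmapsto \begin{pmatrix} 1 & \chi(g) & z(g) \\ 0 & 1 & \chi'(g) \\ 0 & 0 & 1 \end{pmatrix} \]
is a homomorphism if and only if $\chi(g) \chi'(h) = z(gh) - z(g) - z(h)$ for all~$g, h$. By the definition of the cup-product, therefore,
\begin{equation} \label{eq-heis}
\chi \cupp \chi' = 0 \textnormal{ in } \h^2(\Lambda, \f_p) \iff (\chi, \chi') \textnormal{ lifts to a homomorphism } \Lambda \to \U_3 \, .
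\end{equation}

\subsection{Kummer theory}

We fix a primitive $p$-th root of unity~$\zeta \in F$ and a separable closure~$\overline F$. Let~$K/F$ be a finite extension inside~$\overline F$, and let $G_K = \Gal(\overline F/K)$. For~$x \in K^\times$, the character~$\chi_x$ of~$G_K$ is defined by $g(\xi) = \zeta^{\chi_x(g)} \xi$, where~$\xi$ is any $p$-th root of~$x$. The map $x \mapsto \chi_x$ induces an isomorphism
\[ K^\times / K^{\times p} \cong \Hom(G_K, \f_p) \, , \]
see \cite[Chap.~X, \S3]{serre}. We put $(x, y)_K = \chi_x \cupp \chi_y \in \h^2(G_K, \f_p)$.

\section{The group~$\Ut_5$} \label{sec-group}

We begin by writing out the definition given in~\cite[\S6]{GM}. Identify~$\U_2$ with the additive group~$\f_p$, and let $R = \f_p[\U_2]$ be its group algebra. An element of~$R$ is a family $u = (u_i)_{i \in \f_p}$, on which~$k \in \f_p$ acts by $(k \cdot u)_i = u_{i-k}$. Likewise, an element of~$R \otimes R$ is a family~$w = (w_{ij})$, and~$\f_p^2$ acts by translating the indices.

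By definition, $\Ut_5$ is the extension of $(R \rtimes \f_p) \times (R \rtimes \f_p)$ by~$R \otimes R$ given by the cup-product of the two $1$-cocycles which send $((u,k), (v,l))$ to~$u$ and to~$v$. Thus it consists of the tuples $(u, v, w; k, l)$, with the product
\begin{multline} \label{eq-law}
(u, v, w; k, l) \, (u', v', w'; k', l') = \\
\big( u + k \cdot u', \ v + l \cdot v', \ w + (k,l) \cdot w' + u \otimes (l \cdot v') ; \ k + k', \ l + l' \big) \, .
\end{multline}
Its four distinguished characters are
\[ s_1 = k \, , \qquad s_2 = \sum_i u_i \, , \qquad s_3 = \sum_j v_j \, , \qquad s_4 = l \, . \]

Now let~$H$ be the group, under pointwise multiplication, of the families of matrices $M = (M_x)_{x \in \f_p^2}$ having the form
\begin{equation} \label{eq-H}
M_{(i,j)} = \begin{pmatrix} 1 & u_i & w_{ij} \\ 0 & 1 & v_j \\ 0 & 0 & 1 \end{pmatrix} \, .
\end{equation}
In other words, the first entry of~$\pi(M_{(i,j)})$ must depend only on~$i$, the second only on~$j$, and the corners are unconstrained.

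\begin{lem} \label{lem-split}
We have $\Ut_5 = H \rtimes \f_p^2$, where $(t^{-1} M t)_x = M_{x+t}$ for $t \in \f_p^2$ and $M \in H$. In particular, $\Ut_5$ is a subgroup of~$\U_3 \wr \f_p^2$.
\end{lem}

\begin{proof}
In the coordinates~\eqref{eq-H}, the product of~$H$ is
\[ (u, v, w)(u', v', w') = (u + u', \ v + v', \ w + w' + u \otimes v') \, . \]
So~\eqref{eq-law} reads $(M; t)(M'; t') = (M \, (t \cdot M'); t + t')$, where $(t \cdot M')_x = M'_{x-t}$. This is the law of the semidirect product.
\end{proof}

\section{Lifting cocycles} \label{sec-cocycles}

Let a profinite group~$\Gamma$ act continuously on a finite set~$X$, and let~$A$ be a finite group. An {\em $A$-valued cocycle on~$X$} is a family~$m$ of maps $m_x \colon \Gamma \to A$, for~$x \in X$, such that
\begin{equation} \label{eq-cocycle}
m_x(gh) = m_{hx}(g) \, m_x(h) \qquad (g, h \in \Gamma) \, .
\end{equation}
On the stabilizer~$\Gamma_x$ of~$x$, the map~$m_x$ is a homomorphism. When~$A = \f_p$, we write~\eqref{eq-cocycle} additively.

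\begin{lem} \label{lem-lift}
Let $\pi \colon A' \to A$ be a surjective homomorphism of finite groups. An $A$-valued cocycle~$m$ on~$X$ lifts to an $A'$-valued cocycle if and only if, for each~$x \in X$, the restriction of~$m_x$ to~$\Gamma_x$ lifts to a homomorphism $\Gamma_x \to A'$.
\end{lem}

\begin{proof}
The condition is necessary, as we can restrict a lift to the stabilizers. For the converse, relation~\eqref{eq-cocycle} only links points of the same orbit, so we may suppose that~$X$ is the orbit of a point~$o$. Let $\rho \colon \Gamma_o \to A'$ be a homomorphism lifting~$m_o|_{\Gamma_o}$. For each~$x$, choose~$r_x \in \Gamma$ with $r_x o = x$, and~$T_x \in A'$ with $\pi(T_x) = m_o(r_x)$. For~$g \in \Gamma$, the element $\lambda = r_{gx}^{-1} \, g \, r_x$ fixes~$o$, so we may put
\begin{equation} \label{eq-induce}
M_x(g) = T_{gx} \; \rho(r_{gx}^{-1} \, g \, r_x) \; T_x^{-1} \, .
\end{equation}
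This is continuous in~$g$, because $g \mapsto gx$ is locally constant. In the product $M_{hx}(g) M_x(h)$, the factors~$T_{hx}^{\pm 1}$ cancel, then so do the factors~$r_{hx}^{\pm 1}$, and what remains is~$M_x(gh)$. Thus~$M$ is a cocycle. Finally, apply~$m_o$ to the equality $g \, r_x = r_{gx} \lambda$. By~\eqref{eq-cocycle} we get
\[ m_x(g) \, m_o(r_x) = m_o(r_{gx}) \, m_o(\lambda) \, , \]
which says that $m_x(g) = \pi(M_x(g))$.
\end{proof}

Here is the group-theoretic form of Theorem~\ref{thm-intro}.

\begin{prop} \label{prop-group}
Let $\chi_1, \ldots, \chi_4$ be characters of~$\Gamma$, and let $\Lambda = \ker \chi_1 \cap \ker \chi_4$. Let~$I$ and~$J$ be two copies of~$\f_p$, on which~$\Gamma$ acts by $gi = i + \chi_1(g)$ and $gj = j + \chi_4(g)$ respectively. Then the two conditions below are equivalent.
\begin{enumerate}
\item Some homomorphism $\phi \colon \Gamma \to \Ut_5$ satisfies $s_n \circ \phi = \chi_n$ for $1 \le n \le 4$.
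\item There are $\f_p$-valued cocycles~$u$ on~$I$ and~$v$ on~$J$, with $\sum_i u_i = \chi_2$ and $\sum_j v_j = \chi_3$, such that $u_i|_\Lambda \cupp v_j|_\Lambda = 0$ for all~$i, j$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t = (\chi_1, \chi_4) \colon \Gamma \to \f_p^2$. By Lemma~\ref{lem-split}, the maps $\phi \colon \Gamma \to \Ut_5$ with $(s_1, s_4) \circ \phi = t$ are those of the form $\phi(g) = t(g) M(g)$, with $M(g) \in H$. Write $\pi(M_{(i,j)}(g)) = (u_i(g), v_j(g))$, so that $s_2 \circ \phi = \sum_i u_i$ and $s_3 \circ \phi = \sum_j v_j$. Since
\[ \phi(g) \phi(h) = t(gh) \, \big( t(h)^{-1} M(g) \, t(h) \big) \, M(h) \, , \]
the map~$\phi$ is a homomorphism if and only if $M_x(gh) = M_{hx}(g) M_x(h)$ for all~$g, h$ and all $x \in I \times J$, that is, if and only if~$M$ is a $\U_3$-valued cocycle on~$I \times J$. In this case~$u$ and~$v$ are cocycles too.

As the corners in~\eqref{eq-H} are unconstrained, (1) amounts to the existence of cocycles~$u$ and~$v$, with sums~$\chi_2$ and~$\chi_3$, such that the $\f_p^2$-valued cocycle $m_{(i,j)} = (u_i, v_j)$ lifts to~$\U_3$. Every point of~$I \times J$ has stabilizer~$\Lambda$. By Lemma~\ref{lem-lift} and~\eqref{eq-heis}, the lift exists if and only if $u_i|_\Lambda \cupp v_j|_\Lambda = 0$ for all~$i, j$.
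\end{proof}

\section{Passage to Galois theory} \label{sec-galois}

It remains to exchange cocycles for field elements. Let $a \in F^\times$ and $K = F[\sq a]$, and let~$G_F$ act on~$I = \f_p$ by $gi = i + \chi_a(g)$. Cocycles in this section are $\f_p$-valued. For a cocycle~$u$ on~$I$, let $V(u) \subset \Hom(G_K, \f_p)$ be the span of the characters~$u_i|_{G_K}$. For~$B \in K^\times$, let~$V(B)$ be the span of the characters~$\chi_{\sigma(B)}$, for $\sigma \in \Gal(K/F)$.

\begin{prop} \label{prop-kummer}
Write~$\N$ for~$\N_{K/F}$.
\begin{enumerate}
\item For each~$B \in K^\times$, there is a cocycle~$u$ on~$I$ with $\sum_i u_i = \chi_{\N(B)}$ and $V(u) \subset V(B)$.
\item For each cocycle~$u$ on~$I$, there is~$B \in K^\times$ with $\sum_i u_i = \chi_{\N(B)}$ and $V(B) \subset V(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
If~$K = F$, a cocycle is just a list of~$p$ characters. Take $u = (\chi_B, 0, \ldots, 0)$ in~(1), and take~$B$ with $\chi_B = \sum_i u_i$ in~(2).

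Otherwise, let~$\sigma$ be the generator of~$\Gal(K/F)$ with $\sigma(\sq a) = \zeta \sq a$, so that~$g \in G_F$ acts on~$K$ as~$\sigma^{\chi_a(g)}$. In both parts, we shall find $p$-th roots~$\beta_i$ of the elements~$\sigma^i(B)$ such that
\begin{equation} \label{eq-roots}
g(\beta_i) = \zeta^{u_i(g)} \, \beta_{gi} \qquad (g \in G_F, \ i \in I) \, .
\end{equation}
This is enough. Indeed, taking~$g \in G_K$ gives $u_i|_{G_K} = \chi_{\sigma^i(B)}$, whence $V(u) = V(B)$. Taking the product over~$i$ gives $\sum_i u_i = \chi_{\N(B)}$, because $\prod_i \beta_i$ is a $p$-th root of~$\N(B)$.

(1) Choose the roots~$\beta_i$ arbitrarily. As~$g(\beta_i)$ and~$\beta_{gi}$ have the same $p$-th power, we can define the locally constant maps~$u_i$ by~\eqref{eq-roots}. They form a cocycle, since
\[ gh(\beta_i) = \zeta^{u_i(h)} g(\beta_{hi}) = \zeta^{u_{hi}(g) + u_i(h)} \beta_{ghi} \, . \]

(2) By Kummer theory, there is~$B \in K^\times$ with $\chi_B = u_0|_{G_K}$. Let~$\beta$ be a $p$-th root of~$B$. For~$i \in I$, pick~$h \in G_F$ with $\chi_a(h) = i$, and put
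\[ \beta_i = \zeta^{-u_0(h)} \, h(\beta) \, , \]
which is a $p$-th root of~$\sigma^i(B)$. It does not depend on the choice of~$h$: for $\lambda \in G_K$, we have $u_0(h \lambda) = u_0(h) + u_0(\lambda)$ and $\lambda(\beta) = \zeta^{u_0(\lambda)} \beta$. We may therefore compute~$\beta_{gi}$ with the element~$gh$. From $u_0(gh) = u_i(g) + u_0(h)$ we obtain $\beta_{gi} = \zeta^{-u_i(g)} g(\beta_i)$, which is~\eqref{eq-roots}.
\end{proof}

The two Propositions now combine to give the result.

\begin{thm} \label{thm-main}
For every prime~$p$ and all $a, b, c, d \in F^\times$, conditions (1) and~(2) of Theorem~\ref{thm-intro} are equivalent.
\end{thm}

\begin{proof}
For subspaces $V \subset \Hom(G_K, \f_p)$ and $V' \subset \Hom(G_{K'}, \f_p)$, write $V \perp V'$ when $\chi|_{G_E} \cupp \chi'|_{G_E} = 0$ for all $\chi \in V$ and $\chi' \in V'$. By bilinearity, this can be tested on spanning sets.

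Apply Proposition~\ref{prop-group} to $\Gamma = G_F$ and $\chi_a, \chi_b, \chi_c, \chi_d$, so that $\Lambda = G_E$. We see that condition~(1) asks for cocycles~$u$ on~$I$ and~$v$ on~$J$ with
\[ \sum_i u_i = \chi_b \, , \qquad \sum_j v_j = \chi_c \, , \qquad V(u) \perp V(v) \, . \]
By Kummer theory, condition~(2) asks for $B \in K^\times$ and $C \in K'^\times$ with
\[ \chi_{\N_{K/F}(B)} = \chi_b \, , \qquad \chi_{\N_{K'/F}(C)} = \chi_c \, , \qquad V(B) \perp V(C) \, . \]
Now use Proposition~\ref{prop-kummer}, once for~$a$ and once for~$d$. Its first part turns such a pair~$(B, C)$ into such a pair~$(u, v)$, and its second part does the reverse.
\end{proof}

\section{Ordinary Massey products} \label{sec-massey}

The relation between~$\Ut_5$ and the groups~$\U_n$ is established in \cite[\S\S3--6]{GM}. For completeness, we derive it directly from Lemma~\ref{lem-split}.

\begin{prop} \label{prop-matrices}
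For $1 \le m, n \le p$, there is a homomorphism $\Ut_5 \to \U_{m+n+1}$ with near-diagonal $(s_1, \ldots, s_1, s_2, s_3, s_4, \ldots, s_4)$, where~$s_1$ occurs~$m-1$ times and~$s_4$ occurs~$n-1$ times. For $m = n = 2$ it is onto, and if moreover~$p=2$ it is an isomorphism.
\end{prop}

\begin{proof}
Let $P \in \U_m$ and $Q \in \U_n$ be the unipotent Jordan blocks of sizes~$m$ and~$n$. Then $P^p = 1$ and $Q^p = 1$, as $m, n \le p$. For $i, j \in \f_p$, let~$y_i$ be the last column of~$P^i$, and let~$z_j$ be the first row of~$Q^{-j}$. Using blocks of sizes $m, 1, n$, send $(u, v, w; k, l)$ to
\[ \begin{pmatrix} 1 & \sum u_i y_i & \sum w_{ij} \, y_i z_j \\ 0 & 1 & \sum v_j z_j \\ 0 & 0 & 1 \end{pmatrix}
\begin{pmatrix} P^k & 0 & 0 \\ 0 & 1 & 0 \\ 0 & 0 & Q^l \end{pmatrix} \, . \]
The first factor defines a homomorphism on~$H$, and the second a homomorphism on~$\f_p^2$. Conjugating the first by the second replaces~$y_i$ by $P^k y_i = y_{i+k}$ and~$z_j$ by $z_j Q^{-l} = z_{j+l}$, in agreement with the action of~$(k,l)$ on~$H$. So we have a homomorphism on $H \rtimes \f_p^2$. Its near-diagonal is as stated, since~$y_i$ ends with~$1$ and~$z_j$ begins with~$1$.

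When $m = n = 2$, the~$y_i$ span the space of columns and the~$z_j$ span the space of rows, so every element of~$\U_5$ is a product as above. For~$p=2$, both groups have order~$2^{10}$.
\end{proof}

\begin{coro}
Suppose that $a, b, c, d \in F^\times$ satisfy condition~(2) of Theorem~\ref{thm-intro}. Then $\langle a, \ldots, a, b, c, d, \ldots, d \rangle$ vanishes whenever each of the two repeated strings has length at most~$p-1$. For~$p=2$, condition~(2) is equivalent to the vanishing of $\langle a, b, c, d \rangle$.
\end{coro}

\begin{proof}
Combine Theorem~\ref{thm-main} with Proposition~\ref{prop-matrices}.
\end{proof}

\begin{rmk}
In the applications made in~\cite{GM}, which we do not reprove, genericity serves only to pass from~(2) to~(1). It can therefore be deleted from the theorem on local fields \cite[Theorem~1.2]{GM}. For the same reason, the variety of \cite[Theorem~9.3]{GM}, which has a rational point exactly when~(2) holds, is a splitting variety for condition~(1) for all $a, b, c, d$.
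\end{rmk}

\end{document}
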